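\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Frobenius algebras and a dimension count]{Hochschild cohomology
of Frobenius algebras by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a Frobenius algebra whose Nakayama automorphism $\rho$ has
finite order $m$, over a field containing a primitive $m$-th root of
unity. The eigenspaces of $\rho$ grade $A$ by $\bZ/m\bZ$, and a theorem
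of J.~A. and J.~J. Guccione says that the induced grading of $\HH^*(A)$
is concentrated in weight zero. We prove this without constructing a
homotopy. In each nonzero weight, the finite dimensional space of
$n$-cocycles injects into its subspace of coboundaries, and so equals
it. We also prove, without spectral sequences, their formula
$\HH^*(A)\cong\HH^*(A_0)^{\bZ/m\bZ}$ for the strongly graded case.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a finite dimensional algebra over a field $k$. A linear form
$\varphi\colon A\to k$ is a Frobenius homomorphism if the pairing
$(x,y)\mapsto\varphi(xy)$ is nondegenerate, and $A$ is a Frobenius
algebra if it has such a form. The Nakayama automorphism attached to
$\varphi$ is the algebra automorphism $\rho$ determined by
\begin{equation}\label{nak}
\varphi(yx)=\varphi(\rho(x)y)\qquad(x,y\in A).
\end{equation}
Taking $y=1$ gives $\varphi\circ\rho=\varphi$.

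Suppose that $\rho$ has finite order $m$ and that $w\in k$ is a
primitive $m$-th root of unity. Put $G=\bZ/m\bZ$. The eigenspaces
$A_i=\ker(\rho-w^i)$, for $i\in G$, make $A$ a $G$-graded algebra. Write
$C^n(A)=\Hom_k(A^{\ot n},A)$ for the Hochschild cochains and $b$ for
their differential.

\begin{definition}
A cochain $f\in C^n(A)$ has \emph{weight} $i\in G$ if
\[
f(A_{i_1}\ot\cdots\ot A_{i_n})\subseteq A_{i+i_1+\cdots+i_n}
\qquad\text{for all $i_1,\dots,i_n\in G$.}
\]
\end{definition}

The cochains of weight $i$ form a subcomplex $C^*_i(A)$, with cohomology
$\HH^*_i(A)$, and $\HH^*(A)=\bigoplus_{i\in G}\HH^*_i(A)$. We give new
proofs of the two theorems of Guccione and Guccione \cite{GG}.

\begin{thmA}
Let $A$ be a Frobenius $k$-algebra with a Nakayama automorphism of
finite order $m$, and suppose that $k$ contains a primitive $m$-th root
of unity. Then
\[
\HH^n(A)=\HH^n_0(A)\qquad\text{for every $n\ge0$.}
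\]
\end{thmA}

The grading is called strong if $A_iA_l=A_{i+l}$ for all $i,l\in G$. In
that case $G$ acts on $\HH^*(A_0)$, by formula \eqref{theta} below.

\begin{thmB}
In the situation of Theorem~A, suppose also that the grading of $A$ is
strong. Then
\[
\HH^n(A)\cong\HH^n(A_0)^G\qquad\text{for every $n\ge0$.}
\]
\end{thmB}

\begin{corollary}[\cite{GG}]
In the situation of Theorem~B, the vanishing of $\HH^2(A_0)$ forces that
of $\HH^2(A)$, and hence the rigidity of $A$.
\end{corollary}

\begin{remark}
In \cite{GG}, Theorem~A is obtained by comparing two double complexes,
one of which is split by an explicit homotopy. Volkov
\cite[Lemma~1 and Corollary~2]{V} showed that $\rho$, whatever its order,
acts trivially on $\HH^*(A)$. He defines an operator $\Delta$ as a signed
sum over twisted cyclic permutations, and computes $b\Delta+\Delta b$ by
matching the terms of two double sums. Lambre, Zhou and Zimmermann
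\cite[Section~2]{LZZ} use the dual identity, due to Kowalzig and
Kr\"ahmer. Su\'arez-\'Alvarez \cite{SA} also proves the triviality of the
action by a computation with cochains. Armenta \cite[Theorem~C]{Ar}
deduces it from the equality of the left and right actions of $\HH^*(A)$
on $\Hom_k(A,k)$ in the derived category of bimodules; see
\cite[Section~5]{P} for the action of a Serre functor.
\end{remark}

Theorem~A requires neither a homotopy identity nor a derived category.
If $\varphi$ kills the values of a cocycle $f$, then applying $\varphi$
to the equation $bf=0$ leaves only two terms, and these show that $f$ has
weight zero. Using this observation twice, we obtain in each nonzero
weight an injective map from the $n$-cocycles to the $n$-coboundaries.
Propositions~\ref{cyclic} and~\ref{exact} contain the whole argument.

\begin{example}
To a derivation $f$ of weight $i\ne0$ attach the element $c\in A_i$ such
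that $\varphi(f(a))=\varphi(ac)$ for all $a$. (This is the divergence of
$f$ in \cite{SA}.) Our injective map sends $f$ to the inner derivation
$a\mapsto ac-ca$. Comparing dimensions, every derivation of weight $i$ is
inner.
\end{example}

The ingredients have classical antecedents. Proposition~\ref{cyclic} is a
twisted form of Connes' observation that closed graded traces give cyclic
cocycles \cite[Part~II]{C}. The operator $s$ used below corresponds to
his $B_0$ and, up to conventions, to a single summand of Volkov's
$\Delta$. The dimension count is akin to Kostant's treatment of disjoint
operators \cite{K}. For Theorem~B, we replace the spectral sequence of
Lorenz and \c{S}tefan \cite{Lor,St}, which is invoked in \cite{GG}, by a
direct use of the standard (Miyashita) action of $G$ on $A_0$-linear
maps.

\section{Proof of Theorems A and B}

The hypotheses of Theorem~A are in force. We use the following notation.

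\begin{enumerate}
\item[1)] Cochains are written as multilinear maps. For $f\in C^n(A)$,
\begin{align*}
(bf)(a_0,\dots,a_n)={}&a_0f(a_1,\dots,a_n)
+\sum_{l=1}^n(-1)^lf(a_0,\dots,a_{l-1}a_l,\dots,a_n)\\
&+(-1)^{n+1}f(a_0,\dots,a_{n-1})a_n.
\end{align*}

\item[2)] We put $Tf=\rho^{-1}\circ f\circ\rho^{\ot n}$. Thus $f$ has
weight $i$ if and only if $Tf=w^{-i}f$. Since
$\varphi\circ\rho=\varphi$,
\begin{equation}\label{T}
\varphi\bigl(a_0\,(Tf)(a_1,\dots,a_n)\bigr)
=\varphi\bigl(\rho(a_0)f(\rho(a_1),\dots,\rho(a_n))\bigr).
\end{equation}

\item[3)] $\ov C{}^*\subseteq C^*(A)$ is the subcomplex of normalized
cochains, those that vanish whenever one of their arguments is $1$. It is
stable under $T$, so it is the direct sum of the complexes
$\ov C{}^*_i=\ov C{}^*\cap C^*_i(A)$.
\end{enumerate}

\subsection*{The complexes $\ov C{}^*_i$}
We first look at the cocycles with values in $\ker\varphi$.

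\begin{proposition}\label{cyclic}
If $f\in C^n(A)$ satisfies $bf=0$ and $\varphi\circ f=0$, then $Tf=f$.
In particular, if such an $f$ has weight $i\neq0$, then $f=0$.
\end{proposition}

\begin{proof}
Put $F(a_0,\dots,a_n)=\varphi(a_0f(a_1,\dots,a_n))$ and apply $\varphi$
to the equation $(bf)(a_0,\dots,a_n)=0$. Only the first and last terms
survive, and by \eqref{nak} they give
\[
F(a_0,\dots,a_n)=(-1)^nF(\rho(a_n),a_0,\dots,a_{n-1}).
\]
Use this $n+1$ times. As $n(n+1)$ is even, the result is
\[
F(a_0,\dots,a_n)=F(\rho(a_0),\dots,\rho(a_n)).
\]
By \eqref{T} and nondegeneracy, this says that $f=Tf$.
\end{proof}

\begin{proposition}\label{exact}
For $i\ne0$, the complex $\ov C{}^*_i$ is exact.
\end{proposition}

\begin{proof}
Let $Z^n$ be its space of $n$-cocycles. Since
$\varphi\circ\rho=\varphi$, the form $\varphi$ vanishes on
$A_i=\ov C{}^0_i$, so $Z^0=0$ by Proposition~\ref{cyclic}.

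Let $n\ge1$. For $f\in\ov C{}^n$, nondegeneracy gives a unique
$(n-1)$-cochain $sf$ with
\begin{equation}\label{s}
\varphi\bigl(a_1\,(sf)(a_2,\dots,a_n)\bigr)
=\varphi\bigl(f(a_1,\dots,a_n)\bigr).
\end{equation}
It is normalized because $f$ is, and setting $a_1=1$ shows that
$\varphi\circ sf=0$. By \eqref{T} and \eqref{s},
\begin{align*}
\varphi\bigl(a_1\,(Tsf)(a_2,\dots,a_n)\bigr)
&=\varphi\bigl(f(\rho(a_1),\dots,\rho(a_n))\bigr)\\
&=\varphi\bigl((Tf)(a_1,\dots,a_n)\bigr).
\end{align*}
Hence $Ts=sT$, so $s$ preserves weights and $bs$ maps $Z^n$ to itself.

Suppose that $f\in Z^n$ and $bsf=0$. Proposition~\ref{cyclic}, applied to
$sf$, gives $sf=0$. Then $\varphi\circ f=0$ by \eqref{s}, and
Proposition~\ref{cyclic}, applied to $f$, gives $f=0$. Thus
$bs\colon Z^n\to Z^n$ is injective. Since $Z^n$ is finite dimensional,
$bs$ is surjective, and every element of $Z^n$ is a coboundary.
\end{proof}

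\subsection*{The complex $E^*$}
This part is needed only for Theorem~B, and in it we assume that the
grading is strong. Given $i\in G$, choose finitely many elements
$u_j\in A_i$ and $v_j\in A_{-i}$ such that $\sum_jv_ju_j=1$. Each
$a\in A_i$ equals $\sum_j(av_j)u_j$, with $av_j\in A_0$. By the dual basis
lemma $A_i$ is a projective left $A_0$-module, and therefore so is $A$.

Let $P_*$ be the bar resolution of $A$, with $P_n=A^{\ot(n+2)}$ graded by
total degree in $G$. Let $E^*$ be the complex of degree preserving
$(A_0,A)$-bimodule maps $P_*\to A$, and define $r\colon E^*\to C^*(A_0)$
by
\[
(rF)(a_1,\dots,a_n)=F(1\ot a_1\ot\cdots\ot a_n\ot1).
\]

\begin{proposition}\label{E}
The complex $E^*$ has the following properties.
\begin{enumerate}
\item[1)] The map $r$ is a surjective quasi-isomorphism.
\item[2)] The group $G$ acts on $E^*$, and $(E^*)^G\cong C^*_0(A)$.
\item[3)] The resulting action of $i\in G$ on $\HH^*(A_0)$ is the one
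used in \cite{GG}. That is, it is induced by the map of complexes
\begin{equation}\label{theta}
(\theta_if)(a_1,\dots,a_n)=\sum_{j_0,\dots,j_n}
v_{j_0}f(u_{j_0}a_1v_{j_1},\dots,u_{j_{n-1}}a_nv_{j_n})u_{j_n}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
1) The subcomplex $Q_*\subseteq P_*$ with $Q_n=A_0^{\ot(n+1)}\ot A$ is
the bar resolution of the left $A_0$-module $A$. Both $Q_*$ and $P_*$
resolve $A$ by projective $(A_0,A)$-bimodules, so the restriction map
\[
\Hom_{(A_0,A)}(P_*,A)\longrightarrow\Hom_{(A_0,A)}(Q_*,A)
\]
is a quasi-isomorphism. It is onto because $Q_n$ is a direct summand of
$P_n$. Both sides are $G$-graded by the degree of a map, restriction
respects this grading, and its component of degree zero is $r$.

2) For $F\in E^n$ put $F^i(x)=\sum_jv_jF(u_jx)$. As $F$ is left
$A_0$-linear,
\begin{equation}\label{act}
aF^i(x)=F(ax)\qquad\text{for all $a\in A_i$.}
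\end{equation}
This property determines $F^i$, because $A_iy=0$ implies
$y=\sum_jv_ju_jy=0$. The definition shows that $F^i$ is right $A$-linear
and degree preserving, and that $F\mapsto F^i$ commutes with the
differential. For $a\in A_i$ and $c\in A_0$ we have
$aF^i(cx)=F(acx)=acF^i(x)$, so $F^i$ is left $A_0$-linear. For $a\in A_i$
and $c\in A_l$ we have
\[
ac\,(F^i)^l(x)=aF^i(cx)=F(acx).
\]
These products $ac$ span $A_{i+l}$, so $(F^i)^l=F^{i+l}$. Since also
$F^0=F$, we have an action. By \eqref{act}, $F$ is invariant exactly when
it is left $A$-linear. Hence $(E^*)^G$ is the complex of degree
preserving $A$-bimodule maps $P_*\to A$, which is $C^*_0(A)$.

3) Define a degree preserving $A$-bimodule map $\gamma\colon P_n\to P_n$
by
\[
\gamma(a_0\ot\cdots\ot a_{n+1})=\sum_{j_0,\dots,j_n}
a_0v_{j_0}\ot u_{j_0}a_1v_{j_1}\ot\cdots\ot u_{j_n}a_{n+1}.
\]
Since $\sum_jv_ju_j=1$, it commutes with multiplying any two adjacent
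factors. So $\gamma$ is a chain map lifting the identity of $A$. It
therefore induces the identity on the cohomology of
$\Hom_{(A_0,A)}(P_*,A)$, and on that of its direct summand $E^*$. For
$v\in A_{-i}$ we have $F^i(vx)=\sum_jv_jF(u_jvx)=vF(x)$, whence
$r(F^i\circ\gamma)=\theta_i(rF)$. Together with item~1), this proves the
claim.
\end{proof}

\begin{proof}[\bf Proof of Theorem A]
The inclusion $\ov C{}^*\subseteq C^*(A)$ of the normalized cochains is a
quasi-isomorphism, as it is for any unital algebra
\cite[Section~1.5]{Lod}. It preserves weights, so
Proposition~\ref{exact} gives $\HH^n_i(A)=0$ for all $i\ne0$ and
$n\ge0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem B]
The polynomial $X^m-1$ has $m$ distinct roots in $k$, so $m$ is
invertible in $k$ and taking $G$-invariants commutes with cohomology. By
Theorem~A and Proposition~\ref{E},
\[
\HH^n(A)=\HH^n_0(A)\cong H^n\bigl((E^*)^G\bigr)\cong H^n(E^*)^G
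\cong\HH^n(A_0)^G.\qedhere
\]
\end{proof}

\begin{remark}
For an arbitrary Frobenius algebra over any field, the proof of
Proposition~\ref{exact} applies to the Fitting summand of $\ov C{}^*$ on
which $T-1$ is invertible. It shows that $\rho$ acts unipotently on each
$\HH^n(A)$, and hence trivially if $\rho$ is diagonalizable over some
extension of $k$. The triviality of the action for every $\rho$, proved
in \cite{V,SA,Ar}, goes beyond Theorems~A and~B and is not reproved here.
\end{remark}

\end{document}
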